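# A short proof of the universal bound for surfaces in 3-manifolds of given Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eudave-Muñoz and Shor proved that, in a compact orientable irreducible 3-manifold of Heegaard genus $g$, the number of disjoint, nonparallel incompressible surfaces with first Betti number less than $b$ is bounded in terms of $g$ and $b$. We prove their theorem by following one weighted count through the levels of a Morse function. The argument uses neither the Freedman–Freedman finiteness theorem nor thin position, and it gives the bound $7g\cdot 3^b$.

**AMS Classification** 57N10

**Keywords** Incompressible surface, Heegaard genus, Kneser–Haken finiteness

## 1 Introduction

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold, whose boundary may be empty. Surfaces are compact and connected. An incompressible surface in $M$ is properly embedded and is not a sphere. Two surfaces are *parallel* if they are the ends of an embedded product $F\times I$ with $\partial F\times I\subset\partial M$.

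Kneser–Haken finiteness bounds the size of a family of disjoint, nonparallel surfaces in $M$ that are incompressible and $\partial$-incompressible [H]. Examples of Sherman [Sh] and Howards [Ho] show that $\partial$-incompressibility cannot simply be dropped. It can, however, be traded for a bound on Betti numbers.

**Theorem 1** (Freedman and Freedman [FF]). *For each $M$ and each $b>0$ there is a number $c(M,b)$ with the following property. Among more than $c(M,b)$ disjoint incompressible surfaces in $M$ with $b_1<b$, none of them a boundary parallel disk or annulus, some two are parallel.*

Eudave-Muñoz and Shor [ES] showed that the constant need depend on $M$ only through its Heegaard genus. For tori this follows from work of Kobayashi [K] and of Scharlemann and Schultens [SS]. The bound on Betti numbers is needed even for closed manifolds of genus two [E]. We prove the theorem of [ES] in the following explicit form.

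**Theorem 2** (Main theorem). *Let $M$ be a compact, orientable, irreducible 3-manifold of Heegaard genus $g$, and let $b$ be a positive integer. Let $P_1,\dots,P_k$ be disjoint incompressible surfaces in $M$ with $b_1(P_i)<b$, none of them a boundary parallel disk or annulus. If*
$$k>\mathcal C(g,b)=7g\cdot 3^{b},$$
*then two of the surfaces are parallel.*

The proof in [ES] rests on three substantial results. The splitting is untelescoped into a strongly irreducible generalized splitting [ST]. A theorem of Schultens [Sc] makes its levels meet the surfaces in essential curves. Theorem 1 is then applied in each compression body. None of these results is used here, and the surfaces are moved only to put them in general position. Besides elementary Morse theory, we need the loop theorem, prime decomposition and the classical criterion for recognizing $F\times I$. In particular, Theorem 1 is reproved along the way for orientable irreducible manifolds.

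The proof runs as follows. Take a Morse function for the Heegaard splitting, and cut each sublevel set along the surfaces. Each part of a surface receives a weight, which falls by at least half whenever the subgroup it carries grows. A complementary piece receives the weight of a face that carries its group, if there is one, and zero otherwise. The total weight of the surfaces minus that of the pieces can rise only at the index one critical points of the function, and there are at most $g$ of these. At the top level this difference controls the number of pieces that are not products.

The idea of such a count comes from the accessibility of groups. Linnell [L] bounded the sum of $1/|G_e|$ over the edges of a reduced splitting with finite edge groups, and Dunwoody [D] obtained such a bound by showing that the sum does not increase under folds. Weidmann [W] and Hill [Hi] developed this method, the latter with weights that are powers of two determined by chains of subgroups. Our saddles play the part of folds. That chains of essential subsurfaces have bounded length is familiar from work on Dehn filling; see [BCSZ]. We use these ideas, but no result from these papers.

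For closed manifolds the count gives an inequality with no restriction on the genera.

**Corollary 3.** *If $M$ is closed and has Heegaard genus $g$, then disjoint, pairwise nonparallel, two-sided incompressible surfaces $P_1,\dots,P_k$ in $M$ satisfy*
$$\sum_{i=1}^k 8^{-\operatorname{genus}(P_i)}\le g .$$

## 2 Proof and estimates

The 3-sphere and the ball contain no surfaces of the kind in Theorem 2, so we assume that $g\ge1$ and that $\partial M$ contains no sphere. Fix a genus $g$ Heegaard splitting $M=V\cup_S W$ into compression bodies, with $\partial M=\partial_-V\sqcup\partial_-W$. It has three standard consequences.

* Each of $\partial_-V$ and $\partial_-W$ has total genus at most $g$.
* The map $H_1(S;\mathbb Z_2)\to H_1(M;\mathbb Z_2)$ is onto. Hence a family of disjoint properly embedded surfaces with connected complement has at most $2g$ members.
* There is a Morse function $h\colon M\to[0,1]$ with $h^{-1}(0)=\partial_-V$ and $h^{-1}(1)=\partial_-W$, which has no critical points on $\partial M$ and at most $g$ critical points of index one.

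We use the following product theorem of Stallings and Brown–Crowell; see [H, Chapter 10]. When $F$ is a disk, it just says that a simply connected irreducible manifold with boundary is a ball.

**Theorem A.** *Let $N$ be a compact, connected, orientable, irreducible 3-manifold, and let $F\subset\partial N$ be a surface other than a sphere. If $\pi_1F\to\pi_1N$ is an isomorphism, then $(N,F)\cong(F\times I,F\times\{0\})$.*

For an orientable surface $F$, put $\xi(F)=3\operatorname{genus}(F)+|\partial F|$, where $|\partial F|$ is the number of boundary circles.

**Lemma 4.** *Let $F\subset F'$ be orientable surfaces, not spheres, with $\pi_1F\to\pi_1F'$ injective. If this map is onto, then $F'$ is $F$ with collars added, so $\xi(F)=\xi(F')$. Otherwise $\xi(F)<\xi(F')$.*

*Proof.* Push $F$ into the interior of $F'$. Let $R$ be a complementary surface, of genus $\gamma$, with $a\ge1$ boundary circles on $F$ and $c$ on $\partial F'$. It is not a disk, since then $F$ would be a disk and $F'$ a sphere. Adding $R$ raises $\xi$ by $3\gamma+2a+c-3$. This is positive unless $\gamma=0$ and $a=c=1$, that is, unless $R$ is a collar. If every $R$ is a collar, the map is onto. Conversely, if the map is onto then $H_1(F',F)=0$. So $H_1(R,R\cap F)=0$ for every $R$, which forces $R$ to be a collar. ∎

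Now let $P$ be a union of disjoint two-sided incompressible surfaces in $M$, none of them a boundary parallel disk. By the loop theorem they are $\pi_1$-injective. No circle of $\partial P$ bounds a disk in $\partial M$, for its surface would be a disk, and would be boundary parallel by irreducibility. By general position, we may assume that $P$ is transverse to $\partial M$ and misses the critical points of $h$, that $h|_P$ is Morse, and that all critical points of $h$ and $h|_P$ lie at different levels.

For a noncritical level $t$, put $M(t)=h^{-1}[0,t]$ and $P(t)=P\cap M(t)$. A *piece* is a component of $M(t)$ cut open along $P(t)$. Each component of $P(t)$ leaves two copies in the boundaries of the pieces. We call these copies *faces*.

Let $Q$ be a component of $P(t)$, lying in the component $P_i$ of $P$. Let $\widehat Q$ be the union of $Q$ with the disk components of $P_i-Q$. Then $\widehat Q$ is $\pi_1$-injective, and
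$$G(Q)=\pi_1\widehat Q$$
is the image of $\pi_1Q$ in $\pi_1P_i$. Moreover, $Q\subset Q'$ implies $\widehat Q\subset\widehat{Q'}$.

For a piece $Y$, let $G(Y)$ be the quotient of $\pi_1Y$ obtained by killing all loops in faces of $Y$ that are null-homotopic in $P$. For each face $Q$ of $Y$ there are homomorphisms
$$G(Q)\to G(Y)\to\pi_1M.$$
Their composite is injective, so the first is injective. Call $Q$ *full* if $G(Q)\to G(Y)$ is also onto. All these maps commute with those induced by passing to a higher level.

**Lemma 5.** *Let $Q$ and $F$ be faces of a piece $Y$, with $F$ full. Then $\xi(\widehat Q)\le\xi(\widehat F)$, with equality exactly when $Q$ is full.*

*Proof.* If $\widehat Q$ is a disk, the inequality is clear, and both equality and fullness of $Q$ mean that $G(Y)=1$. So assume that $G(Q)\ne1$, and also that $Q\ne F$.

For every face $E$ of $Y$, glue $\widehat E\times I$ to $Y$ along $E\times\{0\}$. The result is a compact orientable 3-manifold $\widehat Y$, with $\pi_1\widehat Y=G(Y)$ by van Kampen's theorem. Its boundary contains disjoint $\pi_1$-injective copies of $\widehat Q$ and $\widehat F$. Neither is simply connected, so neither lies in a boundary sphere.

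Cap off the boundary spheres of $\widehat Y$, and let $N$ be the prime summand containing $\widehat F$. Since $\widehat F$ carries the whole fundamental group, the other summands are simply connected, and hence closed. Thus $N$ is irreducible, $\pi_1N=G(Y)$, and $\widehat Q\subset\partial N$.

By Theorem A, $N=\widehat F\times I$ with $\widehat F=\widehat F\times\{0\}$. So $\widehat Q$ lies in $(\widehat F\times\{1\})\cup(\partial\widehat F\times I)$. This is a copy of $\widehat F$ whose inclusion in $N$ is an isomorphism on $\pi_1$. Now apply Lemma 4. ∎

Define *weights* by
$$w(Q)=2^{-\xi(\widehat Q)},\qquad 
w(Y)=\begin{cases}w(F)&\text{if $Y$ has a full face $F$,}\\ 0&\text{if it has none.}\end{cases}$$
By Lemma 5, the choice of $F$ does not matter. All weights are at most $1/2$, and they have three properties.

**(a)** If $Q$ is a face of $Y$, then $w(Y)=w(Q)$ when $Q$ is full, and $w(Y)\le w(Q)/2$ otherwise.

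**(b)** If $Q\subset Q'$, then $w(Q')=w(Q)$ when $G(Q)\to G(Q')$ is onto, and $w(Q')\le w(Q)/2$ otherwise.

**(c)** If $Y\subset Y'$ and $G(Y)\to G(Y')$ is onto, then $w(Y')\ge w(Y)$.

Property (a) follows from Lemma 5, and (b) from Lemma 4. For (c), we may suppose that $Y$ has a full face $F$. Let $F'$ be the face of $Y'$ containing it. The composite $G(F)\to G(F')\to G(Y')$ is onto and both maps are injective, so both are isomorphisms. Hence $w(Y')=w(F')=w(F)=w(Y)$.

The count we follow is
$$\Phi(t)=\sum_Q w(Q)-\sum_Y w(Y),$$
where $Q$ runs over the components of $P(t)$ and $Y$ over the pieces. Since each $Q$ gives two faces,
$$\Phi(t)=\sum_Y e(Y),\qquad\text{where}\qquad e(Y)=\frac12\sum_{Q\text{ a face of }Y}w(Q)\;-\;w(Y).$$

**Proposition 6.** $\ \Phi(1)\le g+\frac34|\chi(\partial_-V)|\le\frac52\,g$.

*Proof.* For small $t>0$ the pieces have the form $Y=R\times[0,t]$, where $R$ is a component of $\partial_-V$ cut along $\partial P$. No $R$ is a disk or a sphere. If $R$ is a torus there are no faces, and if it is an annulus there are two, both full. In these cases $e(Y)=0$. Otherwise $\chi(R)<0$ and $e(Y)\le\frac14|\partial R|\le\frac34|\chi(R)|$. So initially $\Phi\le\frac34|\chi(\partial_-V)|$.

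The function $\Phi$ is constant between critical levels. It therefore suffices to show that it rises by at most $1$ at an index one critical point of $h$, and does not rise at any other critical point of $h$ or $h|_P$.

Let $s<t$ lie just below and just above a critical level. Call a component of $P(s)$, or a piece at level $s$, *undisturbed* if it merges with no other and its inclusion in its successor at level $t$ is onto on $\pi_1$. By (b) and (c), the undisturbed terms do not raise $\Phi$.

*Critical points of $h$.* At index zero a new piece appears, of weight zero. At index two or three everything is undisturbed. At index one at most two pieces are disturbed. Each had weight at most $1/2$, so $\Phi$ rises by at most $1$.

*Critical points of $h|_P$.* Near such a point there are coordinates in which $P=\{z=0\}$ and $h=\text{const}+z\pm x^2\pm y^2$. Call $z\ge0$ the upper side. Up to homotopy equivalence, $P(t)$ is obtained from $P(s)$ by attaching a cell $\alpha$, and the union of the pieces changes by attaching the copy of $\alpha$ on the upper side. On the lower side only the faces change.

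If $\alpha$ is a 2-cell, everything is undisturbed. If it is a 0-cell, a new disk appears, together with a new piece having that disk as a full face. Their weights cancel.

Suppose that $\alpha$ is a 1-cell. Let $Q_1,Q_2$ be the components of $P(s)$ containing its ends, and let $Q$ be the component of $P(t)$ containing $\alpha$. Regard them as faces on the upper side, belonging to pieces $Y_1,Y_2$ and $Y\simeq Y_1\cup\alpha\cup Y_2$. If $Q_1=Q_2$ then $Y_1=Y_2$, because $P$ is two-sided. Put
$$d=w(Q)-w(Y),\qquad d_i=w(Q_i)-w(Y_i).$$
By (a) and (b) we have $d\le w(Q)\le w(Q_i)$ and $d_i\ge0$. If $Q_i$ is not full, then $d_i\ge w(Q_i)/2$. All other terms are undisturbed, so $\Phi(t)-\Phi(s)\le d-\delta$, where
$$\delta=\begin{cases}d_1&\text{if }Q_1=Q_2,\\ d_1+w(Q_2)&\text{if }Q_1\ne Q_2\text{ and }Y_1=Y_2,\\ d_1+d_2&\text{if }Y_1\ne Y_2.\end{cases}$$

We must show that $d\le\delta$. In the second case, $d\le w(Q_2)\le\delta$. In the third case, if neither $Q_i$ is full, then $d\le\frac12w(Q_1)+\frac12w(Q_2)\le\delta$.

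After renumbering, it remains to treat the situation in which either $Q_1=Q_2$, or $Y_1\ne Y_2$ and $Q_2$ is full. In both cases van Kampen's theorem, with base point in $Q_1$, shows that $G(Y)$ is generated by the images of $G(Y_1)$ and $G(Q)$. We deduce that $d\le d_1$.

* If $Q_1$ is full, then $Q$ is full, and $d=0$.
* If $G(Q_1)\to G(Q)$ is onto, then so is $G(Y_1)\to G(Y)$. Hence $w(Q)=w(Q_1)$ and $w(Y)\ge w(Y_1)$, which gives $d\le d_1$.
* If neither holds, then $d\le w(Q)\le w(Q_1)/2\le d_1$.

Since $d_1\le\delta$, the proof is complete. ∎

**Proof of Theorem 2.** Suppose that no two of $P_1,\dots,P_k$ are parallel. The union of the one-sided surfaces has connected complement, so there are at most $2g$ of them. Let $P$ be the union of the $n$ two-sided ones. We may assume that $n\ge2$, since otherwise $k\le2g+1\le\mathcal C(g,b)$.

Consider a piece $X$ at level $1$. It is a component of $M$ cut along $P$, so it is irreducible and has at least one face. Its faces are copies of whole components of $P$, and $G(X)=\pi_1X$.

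Suppose that $e(X)\le0$. Then $w(X)>0$, so $X$ has a full face $F$, and $X=F\times I$ by Theorem A. By (a), every face has weight at least $w(X)$, with equality only for full faces. So either $F$ is the only face, or there is exactly one other face $F'$, and it is full.

In the latter case, Lemma 4 shows that the rest of $\partial X$ consists of annuli in $\partial M$ joining $\partial F$ to $\partial F'$, and $X$ is a product with ends $F$ and $F'$. These ends are copies of different components of $P$, since otherwise $X$ would close up to form all of $M$ and $n$ would be $1$. So two of our surfaces are parallel, contrary to assumption.

Thus $F$ is the only face, and it is boundary parallel. By hypothesis it is not a disk or an annulus, so $\xi(F)\ge3$ and
$$e(X)=-w(F)/2\ge-1/16.$$
Also, $X\cap\partial M\cong F$ is a component of $\partial M$ cut along $\partial P$, and is not an annulus. A boundary component of $M$ of genus $\gamma$ contains at most $\max(1,2\gamma-2)\le2\gamma$ such components. As $\partial M$ has total genus at most $2g$, at most $4g$ pieces have $e(X)\le0$.

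Let $m$ be the number of pieces with $e(X)>0$, and let $L$ be the largest value of $\xi$ on a component of $P$. Every orientable surface has $\xi\le\frac32b_1+1$, so $L\le(3b-1)/2$. Each $e(X)$ is an integer multiple of $2^{-L-1}$. Proposition 6 therefore gives
$$m\,2^{-L-1}-\frac{4g}{16}\le\Phi(1)\le\frac52\,g,$$
and hence
$$m\le\frac{11}{4}\,g\,2^{(3b+1)/2}<4g\cdot8^{b/2}.$$

The graph dual to $P$ has $n$ edges and at most $m+4g$ vertices. The surfaces corresponding to edges outside a spanning tree have connected complement, so there are at most $2g$ of them. Thus $n<m+6g$, and
$$k\le n+2g<8g+4g\cdot8^{b/2}\le7g\cdot3^b.\qquad∎$$

**Proof of Corollary 3.** We may assume that $k\ge2$. Let $P$ be the union of the surfaces. A piece at level $1$ with a full face would be a product, by Theorem A. Since $M$ is closed, its other end would also be a face, and two surfaces would be parallel as above. So every piece has weight zero, and $\Phi(1)=\sum_i8^{-\operatorname{genus}(P_i)}$. Now apply Proposition 6 with $\partial_-V=\emptyset$. ∎

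**Estimates.** The bound obtained in [ES] has the form $p_1(g)+p_2(g)\,3^{2b-2}$, with $p_1$ and $p_2$ quadratic. The proof above gives $8g+4g\cdot8^{b/2}$, which is linear in $g$ and lowers the base of the exponential in $b$ from $9$ to $\sqrt8$. For closed $M$, Corollary 3 allows at most $8^{\gamma}g$ disjoint, nonparallel, two-sided incompressible surfaces of genus at most $\gamma$.

**Remarks.** Proposition 6 does not involve $b$. The bound on Betti numbers is used only at the top level, to keep the positive numbers $e(X)$ away from zero.

The level surfaces of $h$ may meet $P$ in any number of inessential curves. Passing from $\pi_1$ to the groups $G(Q)$ and $G(Y)$ makes these curves harmless, which is why no special position for the splitting is needed.

## References

[BCSZ] S Boyer, M Culler, P B Shalen, X Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005) 2389–2444.

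[D] M J Dunwoody, *Folding sequences*, Geom. Topol. Monogr. 1 (1998) 139–158.

[E] M Eudave-Muñoz, *Meridional essential surfaces for tunnel number one knots*, Bol. Soc. Mat. Mex. (3) 6 (2000).

[ES] M Eudave-Muñoz, J Shor, *A universal bound for surfaces in 3-manifolds with a given Heegaard genus*, Algebr. Geom. Topol. 1 (2001) 31–37.

[FF] B Freedman, M H Freedman, *Kneser–Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers*, Topology 37 (1998) 133–147.

[H] J Hempel, *3-Manifolds*, Annals of Math. Studies 86, Princeton University Press (1976).

[Hi] M E Hill, *Accessibility of partially acylindrical actions*, arXiv:2102.09887.

[Ho] H Howards, *Arbitrarily many incompressible surfaces in three-manifolds with genus two boundary components*, preprint (1996).

[K] T Kobayashi, *Structures of full Haken manifolds*, Osaka J. Math. 24 (1987) 173–215.

[L] P A Linnell, *On accessibility of groups*, J. Pure Appl. Algebra 30 (1983) 39–46.

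[SS] M Scharlemann, J Schultens, *Comparing Heegaard and JSJ structures of orientable 3-manifolds*, Trans. Amer. Math. Soc. 353 (2001) 557–584.

[ST] M Scharlemann, A Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994) 231–238.

[Sc] J Schultens, *Additivity of tunnel number for small knots*, Comment. Math. Helv. 75 (2000) 353–367.

[Sh] W Sherman, *On the Kneser–Haken finiteness theorem: a sharpness result*, PhD thesis, University of California, Los Angeles (1992).

[W] R Weidmann, *On accessibility of finitely generated groups*, Q. J. Math. 63 (2012) 211–225.
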